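\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\MM{{\mathcal M}}
\DeclareMathOperator{\Sh}{Sh}

\title{Shift Graphs in O-minimal Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Halevi, Kaplan and Shelah asked whether the strong form of Taylor's conjecture holds for NIP graphs. It does not, even for semialgebraic graphs of arbitrarily large chromatic number. It does hold for semilinear graphs, where infinite chromatic number is enough. Together these results determine the o-minimal expansions of $(\RR,+,<)$ for which the conjecture is true.
\end{abstract}

\maketitle

For a linearly ordered set $X$ and $1\le n<\omega$, write $\langle X\rangle^n$ for the set of increasing $n$-tuples from $X$. Given $u\in\langle X\rangle^{n+1}$, delete its last entry to get $u^-$ and its first entry to get $u^+$. The pairs $(u^-,u^+)$ are the arcs of a digraph $S_n(X)$ on $\langle X\rangle^n$, whose underlying graph is the {\bf shift graph} $\Sh_n(X)$. A graph $G$ {\bf contains the $n$-shifts} if each $\Sh_n(N)$, for $N<\omega$, is isomorphic to a subgraph of $G$, not necessarily induced.

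The Strong Taylor Conjecture, proposed in \cite{tay} and \cite[Problem 2]{ehs}, says that every uncountably chromatic graph contains the $n$-shifts for some $n$. Hajnal and Komj\'ath \cite{hk} refuted it, but it remains true for graphs definable in various tame structures. Say that a structure $\MM$ has the {\bf strong Taylor property} if the conjecture holds for every graph that is definable, with parameters, in an elementary extension of $\MM$. This paper concerns the question

\bigskip

\begin{center}
{\em Which o-minimal structures have the strong Taylor property}?
\end{center}

\bigskip

\noindent We answer it for all o-minimal expansions of $(\RR,+,<)$. Such a structure has the property iff all of its definable sets are semilinear. In particular, the real field does not have it.

\bigskip

{\bf \S0.\@ Introduction.} A graph is called stable, or NIP, if its first-order theory is. Halevi, Kaplan and Shelah showed that stability restores the conjecture once the chromatic number $\chi(G)$ passes a fixed threshold.

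\bigskip

{\sc Theorem 0.1}: (\cite{hks1}, \cite{hks2}) {\em Suppose that $G$ is $\omega$-stable and $\chi(G)>\aleph_0$, or superstable and $\chi(G)>2^{\aleph_0}$, or stable and $\chi(G)>\beth_2$. Then $G$ contains the $n$-shifts for some $n$.}

\bigskip

In the introduction to \cite{hks1} they ask what happens under other tameness assumptions, naming NIP and simplicity. We settle the NIP case. Theorem~2.5 gives a quantifier-free formula that defines a graph $\Gamma(R)$ on a subset of $R^4$ for each real closed field $R$. Every infinite successor cardinal is the chromatic number of some $\Gamma(R)$, yet no $\Gamma(R)$ contains the $n$-shifts for any $n$. So no threshold works for NIP graphs, or even for o-minimal ones.

Without multiplication the outcome is reversed. Theorem~4.2 says that a semilinear graph in $d$ coordinates either has finite chromatic number or contains the $d$-shifts. When the coefficients are rational, one can decide which alternative holds (Corollary~4.3). The closest earlier results of this kind treat graphs on tuples in which adjacency depends only on the order pattern (\cite{akrr}, \cite{hks1}) or on the equality pattern (\cite{abhsz}) of the coordinates. Theorem~4.2 allows arbitrary linear equations and inequalities. Kikyo, Nakaura and Tsuboi \cite{knt} obtain large cliques from infinite chromatic number in an o-minimal setting. That conclusion is unavailable beyond dimension one, since $\Sh_2(\RR)$ has no triangles.

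Our approach has parallels in Schmerl's work on indexed hyperspaces, which are sets equipped with finitely many equivalence relations. His halfcubes are the sets $\langle\omega\rangle^n$ with equivalence relations given by agreement on proper subsets of the coordinates.

\bigskip

{\sc Theorem 0.2}: (Schmerl \cite[Theorem 4.2]{sch}) {\em An $n$-indexed hyperspace with no acceptable coloring weakly embeds a halfcube on $\langle\omega\rangle^n$.}

\bigskip

One step of our argument mirrors the method of \cite{sch}. There, colorings are built along chains of elementary substructures, and a failure to color yields a canonical map on a halfcube. In the semialgebraic case, finite cubes are then enlarged until they are too big to be colored, and the resulting criterion is decidable. Shift graphs also live on halfcubes. In \S2 we enlarge a hypothetical shift graph until it is too big to be colored, map it to an algebraic graph over a residue field, and color that graph along a chain of elementary substructures. In \S3 we prove a linear counterpart of Theorem~0.2, with linear programming duality deciding between a coloring and a halfcube.

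Some other ideas are borrowed. The lower bound in Lemma~2.2 is a transfinite relative of Burling's construction \cite{bur} and of its geometric form in \cite{paw}. Lemma~1.2 is the usual arc graph argument \cite{he}, and Lemma~1.3 is due to Erd\H{o}s and Hajnal \cite{eh}. Obtaining a potential function from Farkas' Lemma, as in Lemma~3.4, is familiar from termination proofs for linear loops \cite{pr}.

Three general lemmas are collected in \S1. The counterexample is in \S2. Homogeneous linear systems are analyzed in \S3 and semilinear graphs in \S4. The classification is deduced in \S5.

\bigskip

{\bf \S1.\@ Halfcubes and colorings.} A {\bf coloring} of a graph or digraph gives different colors to the two ends of each edge or arc. A {\bf homomorphism} of digraphs sends arcs to arcs. Digraphs may have loops, in which case they have no colorings. By Ramsey's Theorem, $\chi(\Sh_n(N))\to\infty$ as $N\to\infty$. By the Erd\H{o}s--Rado Theorem, $\Sh_n(\beth_{n-1}^+)$ is uncountably chromatic.

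\bigskip

{\sc Lemma 1.1}: {\em If there is a homomorphism from $\Sh_n(N)$ to the graph $G$ for every $N<\omega$, then $G$ contains the $n$-shifts.}

\bigskip

{\it Proof}. By compactness, $\Sh_n(\omega)$ has a homomorphism to an elementary extension of $G$. By \cite[Proposition 3.2]{hks1}, which is an application of the canonical Ramsey theorem, a graph receiving a homomorphism from $\Sh_n(\omega)$ contains the $k$-shifts for some $k\le n$. So $G$ contains the $k$-shifts. The map
$$
(s_0,\ldots,s_k)\mapsto(Ns_0+s_1,\,Ns_1+s_2,\,\ldots,\,Ns_{k-1}+s_k)
$$
is a one-to-one homomorphism from $\Sh_{k+1}(N)$ to $\Sh_k(N^2)$. Hence $G$ contains the $(k+1)$-shifts, and so on up to $n$. \qed

\bigskip

An {\bf $r$-walk} in a digraph is a sequence $(x_0,\ldots,x_r)$ in which every $(x_k,x_{k+1})$ is an arc. Two $r$-walks are {\bf consecutive} if they are the initial and final parts of an $(r+1)$-walk.

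\bigskip

{\sc Lemma 1.2}: {\em Suppose that the $r$-walks of a digraph can be given finitely many colors so that consecutive ones get different colors. Then the digraph has a finite coloring.}

\bigskip

{\it Proof}. For $r=0$ there is nothing to prove. If $r>0$, assign to each $(r-1)$-walk the set of colors of the $r$-walks that begin with it. The color of $(x_0,\ldots,x_r)$ belongs to the set assigned to $(x_0,\ldots,x_{r-1})$ but not to the set assigned to $(x_1,\ldots,x_r)$. So the hypothesis holds for $r-1$. \qed

\bigskip

{\sc Lemma 1.3}: {\em If any two distinct vertices of the graph $G$ have only finitely many common neighbors, then $\chi(G)\le\aleph_0$.}

\bigskip

{\it Proof}. We show by induction on $\kappa=|G|$ that $G$ has a well-ordering in which each vertex has finitely many earlier neighbors. A greedy coloring then uses countably many colors.

If $G$ is countable, use an ordering of type at most $\omega$. Otherwise, write $G$ as the union of a continuous chain $\langle G_\alpha:\alpha<\kappa\rangle$ of elementary substructures of cardinality less than $\kappa$. The common neighbors of two distinct vertices of $G_\alpha$ form a finite set definable over $G_\alpha$, so they all lie in $G_\alpha$. Thus a vertex outside $G_\alpha$ has at most one neighbor in it. Order $G_0$ and each $G_{\alpha+1}\setminus G_\alpha$ by the inductive hypothesis, and concatenate these orderings. \qed

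\bigskip

{\bf \S2.\@ A semialgebraic counterexample.} In any field, let $\gamma(a)=(a,a^2)$. Over an ordered field, let $\|(a,b)\|=\max(|a|,|b|)$.

\bigskip

{\sc Definition 2.1}: Let $R$ be a real closed field. The vertices of $\Gamma(R)$ are the triples $x=(p_x,\ell_x,\varepsilon_x)\in R^2\times R\times R$ with $0<\varepsilon_x<\ell_x<1/2$. There is an arc $x\to y$ iff
$$
\ell_y<\ell_x,\qquad \varepsilon_x<\varepsilon_y^2,\qquad
\|p_x+\gamma(\ell_x)-p_y\|<\varepsilon_y .
$$
Two vertices are adjacent iff there is an arc from one to the other.

\bigskip

One can picture $x$ as a step of size $\ell_x$ along a parabola, starting at $p_x$ and accepting arrivals within distance $\varepsilon_x$ of $p_x$. Along a walk the steps shrink while the tolerances grow. The tolerances are what make the chromatic number large. On the image of a shift graph, however, all of them turn out to be negligible compared with all of the steps.

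\bigskip

{\sc Lemma 2.2}: {\em For each infinite cardinal $\mu$ there is a real closed field $R$ such that $\chi(\Gamma(R))=\mu^+$.}

\bigskip

{\it Proof}. Let $\Lambda$ be a divisible ordered abelian group whose cardinality and cofinality are both $\mu^+$. For instance, take the $\QQ$-space with a positive basis $\langle e_\alpha:\alpha<\mu^+\rangle$ in which each basis element exceeds all multiples of the earlier ones. Let $R=\RR((t^\Lambda))$ be the Hahn field, ordered so that $t^g$ is a positive infinitesimal for $g>0$, and let $v$ be its valuation. Thus $v(a)>v(b)$ implies $|a|<|b|$. The field $R$ is real closed. It is also spherically complete, meaning that every chain of valuation balls has a common point.

For the upper bound, color $x$ by the pair $(g,k)\in\Lambda\times\ZZ$ for which $2^kt^g\le\varepsilon_x<2^{k+1}t^g$. If $x$ and $y$ have the same color, then $\varepsilon_x>\varepsilon_y/2>\varepsilon_y^2$, so there is no arc $x\to y$.

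For the lower bound, a {\bf ball} will be a set
$$
B(c,g)=\{p\in R^2: v(\|p-c\|)>g\},\qquad c\in R^2,\quad 0<g\in\Lambda .
$$
If $B(c',g')\subseteq B(c,g)$, then $g'\ge g$. Spherical completeness, applied in each coordinate, and the cofinality of $\Lambda$ give:

\smallskip

$(*)$ The intersection of a chain of at most $\mu$ balls contains a ball.

\smallskip

\noindent Say that a vertex $x$ {\bf lies in} $B(c,g)$ if $p_x\in B(c,g)$ and $v(\ell_x)>g$. A vertex that lies in a ball lies in every larger ball.

Suppose that $\Gamma(R)$ has a coloring with $\mu$ colors. Start with any ball and consider the colors one at a time, using $(*)$ at limit stages and at the end. If the current ball has a subball in which no vertex of the color under consideration lies, pass to that subball. This produces a ball $B=B(c,g)$ with the following property. Let $Z$ be the set of colors of the vertices lying in $B$. Then, for each $i\in Z$ and each subball of $B$, some vertex of color $i$ lies in that subball.

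Now start again from $B(c,2g)$ and consider the colors $i\in Z$ one at a time. Choose a vertex $y_i$ of color $i$ lying in the current ball, and pass to $B(p_{y_i},v(\varepsilon_{y_i}))$. This is a subball of the current ball, since $v(\varepsilon_{y_i})\ge v(\ell_{y_i})$. Using $(*)$ as before, we get a point $q\in B(c,2g)$ such that $\|q-p_{y_i}\|<\varepsilon_{y_i}$ for all $i\in Z$.

Let $\ell=t^{2g}$, so that $\ell_{y_i}<\ell$ for all $i\in Z$. As $|Z|\le\mu$, there is a positive $\varepsilon\in R$ smaller than $\ell$ and than every $\varepsilon_{y_i}^2$. Put
$$
x=(q-\gamma(\ell),\,\ell,\,\varepsilon).
$$
Then $x\to y_i$ for all $i\in Z$, so the color of $x$ is not in $Z$. But $v(\ell)=2g>g$ and $v(\|p_x-c\|)\ge 2g>g$, so $x$ lies in $B$. This is a contradiction. \qed

\bigskip

For a field $K$, let $P(K)$ be the graph on $K^2$ in which $p$ and $p'$ are adjacent iff $p'-p=\pm\gamma(a)$ for some $a\ne0$.

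\bigskip

{\sc Lemma 2.3}: {\em If $K$ has characteristic $0$, then $\chi(P(K))\le\aleph_0$.}

\bigskip

{\it Proof}. The neighbors of $(a,b)$ lie on the graphs of the two polynomials $b\pm(X-a)^2$, either of which determines $(a,b)$. The graphs of distinct quadratic polynomials meet in at most two points. So two distinct vertices have at most eight common neighbors, and Lemma~1.3 applies. \qed

\bigskip

Call a nonempty set $X$ of vertices of $\Gamma(R)$ {\bf directed} if for all $x,y\in X$ there is $z\in X$ that can be reached from both $x$ and $y$ by walks of positive length within $X$.

\bigskip

{\sc Lemma 2.4}: {\em For every real closed field $R$, each directed set of vertices of $\Gamma(R)$ induces a graph of chromatic number at most $\aleph_0$.}

\bigskip

{\it Proof}. Let $X$ be directed, and let $x,y\in X$ and $1\le m<\omega$. Every walk in $X$ can be prolonged within $X$. So there is $z\in X$ that can be reached from $y$, and also from $x$ by a walk of length at least $m$. By Definition~2.1,
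\begin{equation}\tag{1}
\varepsilon_x<\varepsilon_z^{2^m}<\ell_z^{2^m}<\ell_y^{2^m}.
\end{equation}
Define
\begin{align*}
O&=\{a\in R:|a|\le\ell_y^{-k}\text{ for some }y\in X\text{ and }k<\omega\},\\
\mathfrak m&=\{a\in R:|a|<\ell_y^{k}\text{ for all }y\in X\text{ and }k<\omega\}.
\end{align*}
Since each $\ell_y<1/2$, the set $O$ is a ring and $\mathfrak m$ is an ideal of it. Every element of $O\setminus\mathfrak m$ has its inverse in $O$, and $\mathfrak m$ contains no nonzero integer. Hence $K=O/\mathfrak m$ is a field of characteristic $0$. For each $x\in X$ we have $\ell_x\in O\setminus\mathfrak m$, while $\varepsilon_x\in\mathfrak m$ by (1).

Fix $x_0\in X$. If $x\to y$, then $\|p_x-p_y\|<1$. As $X$ is connected, it follows that $p_x-p_{x_0}\in O^2$ for all $x\in X$. Let $f(x)\in K^2$ be the residue of $p_x-p_{x_0}$. For an arc $x\to y$ within $X$, both coordinates of $p_x+\gamma(\ell_x)-p_y$ are in $\mathfrak m$. Therefore $f(y)-f(x)=\gamma(a)$, where $a\neq0$ is the residue of $\ell_x$. So $f$ is a homomorphism to $P(K)$, and Lemma~2.3 finishes the proof. \qed

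\bigskip

{\sc Theorem 2.5}: {\em Every infinite successor cardinal is the chromatic number of $\Gamma(R)$ for some real closed field $R$. There are no $R$ and $n$ such that $\Gamma(R)$ contains the $n$-shifts.}

\bigskip

{\it Proof}. The first statement is Lemma~2.2. Suppose that $\Gamma(R)$ contains the $n$-shifts, and fix $N<\omega$. Take a homomorphism $f$ from a much larger finite shift graph into $\Gamma(R)$, and classify the increasing $(n+1)$-tuples $u$ according to whether $f(u^-)\to f(u^+)$ or $f(u^+)\to f(u^-)$. Ramsey's Theorem gives a map on $\langle N\rangle^n$ that either preserves all arcs of $S_n(N)$ or reverses all of them. In the second case, compose it with the arc-reversing map
$$
(s_0,\ldots,s_{n-1})\mapsto(N-1-s_{n-1},\ldots,N-1-s_0).
$$
Thus each $S_n(N)$ has an arc-preserving map into $\Gamma(R)$.

Let $\kappa=\beth_{n-1}^+$. By compactness, there are a real closed field $R'$ and an arc-preserving map from $S_n(\kappa)$ into $\Gamma(R')$. Given $s,s'\in\langle\kappa\rangle^n$, any tuple whose entries exceed those of $s$ and $s'$ can be reached from both by $n$-walks. So the image of the map is directed. By Lemma~2.4, $\Sh_n(\kappa)$ has a countable coloring, contrary to the Erd\H{o}s--Rado Theorem. \qed

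\bigskip

Real closed fields are o-minimal and hence NIP, and NIP passes to definable graphs. This answers the NIP case of the question in \cite{hks1}.

\bigskip

{\sc Corollary 2.6}: {\em For every cardinal $\mu$ there is an NIP graph $G$ with $\chi(G)>\mu$ that does not contain the $n$-shifts for any $n$.} \qed

\bigskip

{\bf \S3.\@ Homogeneous linear systems.} Throughout this section, $1\le d\le D<\omega$, and $I$ and $J$ are disjoint finite sets. For each $j\in I\cup J$, we are given linear forms $a_j,b_j$ on $\RR^D$, and we put $L_j(x,y)=a_j(x)+b_j(y)$. For $H\subseteq J$, let $C_H$ be the digraph on $\RR^D$ whose arcs are the pairs $(x,y)$ such that
$$
L_j(x,y)=0\ \ (j\in I),\qquad L_j(x,y)>0\ \ (j\in H).
$$
We assume that the equations indexed by $I$ include $y_i-x_i=0$ for $d\le i<D$. These last $D-d$ coordinates will hold parameters in \S4.

Let $\sigma$ be an indeterminate, to be thought of as one step along a walk. We use three {\bf settings}, each consisting of an ordered field $F$ and linear forms $P_j$ on $F^D$.

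\begin{itemize}
\item[$(\infty)$] $F=\RR(\sigma)$ and $P_j=a_j+\sigma b_j$. A polynomial is positive iff its highest nonzero coefficient is.
\item[$(0)$] $F=\RR(\sigma)$ and $P_j=a_j+\sigma b_j$. A polynomial is positive iff its lowest nonzero coefficient is.
\item[$(1)$] $F=\RR$ and $P_j=a_j+b_j$.
\end{itemize}

\bigskip

{\sc Definition 3.1}: A {\bf direction} for $H\subseteq J$, in one of the settings, is a vector $q\in F^D$ such that $P_j(q)=0$ for all $j\in I$, $P_j(q)\ge0$ for all $j\in H$, and $P_j(q)>0$ for some $j\in H$. The set $H$ is {\bf blocked} if it is nonempty and has no direction in any of the three settings.

\bigskip

{\sc Lemma 3.2}: {\em If $H$ has a direction in setting $(\infty)$ or $(0)$, then in that setting it has a direction whose entries are polynomials of degree less than $d$.}

\bigskip

{\it Proof}. Choose a direction $q$ for which $Z=\{j\in H:P_j(q)=0\}$ is maximal. Let $U\subseteq F^D$ be the common kernel of the $P_j$ for $j\in I\cup Z$. For $q'\in U$, put
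$$
\tau=\min\{P_j(q')/P_j(q):j\in H\setminus Z\}.
$$
At $q'-\tau q$, the forms indexed by $H$ are nonnegative, and they vanish on a set of indices properly containing $Z$. By maximality they all vanish. So $P_j(q')=\tau P_j(q)$ for all $j\in H$. Hence either $q'$ or $-q'$ is a direction, unless all forms indexed by $H$ vanish at $q'$.

The equations $y_i-x_i=0$ force the last $D-d$ entries of each vector in $U$ to be $0$. So we may regard $U$ as a nonzero subspace of $F^d$. It is the kernel of a matrix of some rank $k<d$ whose entries are polynomials of degree at most $1$. By Cramer's Rule, $U$ is spanned by vectors whose entries are $0$ or, up to sign, $k\times k$ minors of this matrix (the empty minor being $1$). Since $q\in U$, one of these vectors or its negative is a direction. \qed

\bigskip

{\sc Lemma 3.3}: {\em If no subset of $J$ is blocked, then for every $N<\omega$ there is a homomorphism from $S_d(N)$ to $C_J$.}

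\bigskip

{\it Proof}. Fix $N$. We find a homomorphism to $C_H$ for each $H\subseteq J$, by induction on $|H|$. For $H=\varnothing$, the constant map $0$ will do. Otherwise, let $q$ be a direction for $H$, let $Z=\{j\in H:P_j(q)=0\}$, and let $f$ be a homomorphism from $S_d(N)$ to $C_Z$.

In setting $(1)$, put $g(s)=f(s)+Tq$, where $T$ is a large real. This adds $TP_j(q)$ to the value of $L_j$ on each arc. The conditions indexed by $I\cup Z$ are unaffected, and those indexed by $H\setminus Z$ hold once $T$ is large enough.

In setting $(\infty)$, Lemma~3.2 lets us choose $q=\sum_{k<d}q_k\sigma^k$ with $q_k\in\RR^D$. Write $P_j(q)=\sum_{k\le d}r_{jk}\sigma^k$. Then $r_{jk}=a_j(q_k)+b_j(q_{k-1})$, where $q_{-1}=q_d=0$. Put
$$
g(s)=f(s)+\sum_{k<d}T^{s_k+1}q_k .
$$
For each $u\in\langle N\rangle^{d+1}$,
$$
L_j(g(u^-),g(u^+))=L_j(f(u^-),f(u^+))+\sum_{k\le d}r_{jk}T^{u_k+1}.
$$
The last sum is $0$ if $j\in I\cup Z$. If $j\in H\setminus Z$, it tends to $+\infty$ with $T$, because $u$ is increasing and the highest nonzero $r_{jk}$ is positive. There are finitely many $u$, so $g$ is a homomorphism to $C_H$ for large $T$.

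In setting $(0)$, argue in the same way with $T^{N-s_k}$ in place of $T^{s_k+1}$. The lowest nonzero $r_{jk}$ then dominates. \qed

\bigskip

For the converse we need Stiemke's form of Farkas' Lemma \cite{sti}, which is valid over every ordered field. In our notation it says that if $H$ has no direction in a given setting, then there are $\lambda_j\in F$, for $j\in I\cup H$, such that $\sum_j\lambda_jP_j=0$ and $\lambda_j>0$ for every $j\in H$.

\bigskip

{\sc Lemma 3.4}: {\em If some subset of $J$ is blocked, then $C_J$ has a finite coloring.}

\bigskip

{\it Proof}. Let $H$ be blocked. Every arc of $C_J$ is an arc of $C_H$, so it is enough to color $C_H$. We will find a quantity that increases along walks, with consecutive increments having bounded ratio.

Apply Stiemke's theorem in settings $(\infty)$ and $(0)$, and clear denominators by multiplying by squares. This gives polynomials $\alpha_j,\beta_j$, for $j\in I\cup H$, such that
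$$
\sum_j\alpha_j(a_j+\sigma b_j)=\sum_j\beta_j(a_j+\sigma b_j)=0 .
$$
For $j\in H$, the highest nonzero coefficient of $\alpha_j$ and the lowest nonzero coefficient of $\beta_j$ are positive. Take $e$ greater than the degrees of all the $\beta_j$, and let
$$
\rho_j=\sigma^e\alpha_j+\beta_j=\sum_{k\le r}\rho_{jk}\sigma^k ,
$$
where $r$ bounds all of the degrees. For $j\in H$, the lowest and highest nonzero coefficients of $\rho_j$ are both positive. Let them occur in degrees $m_j<n_j$. In setting $(1)$, Stiemke's theorem gives reals $\lambda_j$, positive for $j\in H$, such that $\sum_{j\in I\cup H}\lambda_j(a_j+b_j)=0$.

For an $r$-walk $\bar x=(x_0,\ldots,x_r)$ of $C_H$, define
$$
\Delta(\bar x)=\sum_{j\in I}\lambda_jL_j(x_0,x_1)
+\sum_{j\in H}\frac{\lambda_j}{n_j-m_j}\sum_{m_j\le k<n_j}L_j(x_k,x_{k+1}).
$$
The first sum is $0$ and the second is positive, so $\Delta(\bar x)>0$. Collecting terms, write $\Delta(\bar x)=\sum_{k\le r}c_k(x_k)$, where the $c_k$ are linear forms with
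$$
c_0+\cdots+c_r=\sum_{j\in I\cup H}\lambda_j(a_j+b_j)=0 .
$$
Put $\Phi(\bar x)=-\sum_{k<r}(c_0+\cdots+c_k)(x_k)$.

Now let $\bar x=(x_0,\ldots,x_r)$ and $\bar y=(x_1,\ldots,x_{r+1})$ be consecutive. Telescoping gives
\begin{equation}\tag{2}
\Phi(\bar y)-\Phi(\bar x)=\Delta(\bar x).
\end{equation}
Let $w_{jk}=L_j(x_k,x_{k+1})$ for $k\le r$. In $\sum_{j,k}\rho_{jk}w_{jk}$, the linear form applied to $x_k$ is the coefficient of $\sigma^k$ in $\sum_j\rho_j(a_j+\sigma b_j)$, which is $0$. Since $w_{jk}=0$ for $j\in I$, we get
\begin{equation}\tag{3}
\sum_{j\in H}\ \sum_{m_j\le k\le n_j}\rho_{jk}w_{jk}=0 .
\end{equation}
All the $w_{jk}$ in (3) are positive. Those with $k<n_j$ occur in $\Delta(\bar x)$ with fixed positive coefficients, so they are at most a constant times $\Delta(\bar x)$. As every $\rho_{jn_j}$ is positive, (3) gives a bound of the same kind for each $w_{jn_j}$. But $\Delta(\bar y)$ is a fixed positive combination of the $w_{jk}$ with $m_j<k\le n_j$, so it too is at most a constant times $\Delta(\bar x)$. The positivity of the $\rho_{jm_j}$ gives the reverse bound in the same way. Thus there is a positive integer $M$, independent of the walks, such that
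\begin{equation}\tag{4}
2^{-(M-1)}\le\Delta(\bar y)/\Delta(\bar x)\le2^{M-1}.
\end{equation}

Let $\nu(\bar x)=\lfloor\log_2\Delta(\bar x)\rfloor$, and give $\bar x$ the color
$$
\big(\nu(\bar x)\bmod M,\ \ \lfloor\Phi(\bar x)/2^{\nu(\bar x)}\rfloor\bmod 3\big).
$$
Suppose that the colors of consecutive walks $\bar x,\bar y$ have the same first entry. By (4), $\nu(\bar x)$ and $\nu(\bar y)$ have a common value $\nu$. By (2), $\Phi(\bar y)/2^\nu-\Phi(\bar x)/2^\nu\in[1,2)$. So the integer parts differ by $1$ or $2$, and the second entries are different. Lemma~1.2 now gives a finite coloring of $C_H$. \qed

\bigskip

{\sc Corollary 3.5}: {\em The following are equivalent$:$

$(1)$ $C_J$ has a finite coloring.

$(2)$ For some $N<\omega$ there is no homomorphism from $S_d(N)$ to $C_J$.

$(3)$ Some subset of $J$ is blocked.}

\bigskip

{\it Proof}. Ramsey's Theorem gives $(1)\Longrightarrow(2)$, Lemma~3.3 gives $(2)\Longrightarrow(3)$, and Lemma~3.4 gives $(3)\Longrightarrow(1)$. \qed

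\bigskip

{\bf \S4.\@ Semilinear graphs.} Let $V$ be a nonzero ordered vector space over $\RR$, not necessarily archimedean. A subset of $V^m$ is {\bf basic} if it is defined by finitely many conditions $L(x)+c=0$ and $L(x)+c>0$, where $L$ is a linear form with real coefficients and $c\in V$. A {\bf semilinear} set is a finite union of basic sets. A graph is {\bf semilinear in} $V^d$ if its vertex set is a semilinear subset of $V^d$ and its edge relation is a semilinear subset of $V^{2d}$.

We recall a consequence of Fourier--Motzkin elimination. Fix a finite system of linear equations and strict inequalities with real coefficients, and regard its tuple $h$ of constant terms as variable. Whether the system is solvable depends only on the signs of finitely many real linear forms in $h$, and the dependence is the same for all $V$. In particular, a homogeneous system is solvable in $V$ iff it is solvable in $\RR$.

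\bigskip

{\sc Lemma 4.1}: {\em Suppose that $C\subseteq V^d\times V^d$ is basic. Then either the digraph $C$ has a finite coloring or every $S_d(N)$ has a homomorphism to it.}

\bigskip

{\it Proof}. Let $c\in V^p$ list the constant terms in the definition of $C$, and let $C(h)$ be defined in the same way with $h$ in place of $c$. Suppose that $S_d(N)$ has no homomorphism to $C$. The existence of a homomorphism from $S_d(N)$ to $C(h)$ is the solvability of a finite linear system. So there is a finite conjunction $\theta(h)$ of homogeneous real linear equations and strict inequalities such that $\theta(c)$ holds and, over $\RR$ as well as over $V$, $\theta(h)$ rules out such a homomorphism.

Define a digraph $C^*$ on $\RR^{d+p}$ by
$$
(x,h)\to(y,h')\iff h=h',\ \ \theta(h)\ \text{ and }\ (x,y)\in C(h).
$$
It has the form $C_J$ of \S3, with $D=d+p$. Suppose that $S_d(N+d)$ had a homomorphism to $C^*$. Every tuple in $\langle N\rangle^d$ begins a walk ending at $(N,\ldots,N+d-1)$. So the images of these tuples would all have the same $h$, which would satisfy $\theta$, and we would get a homomorphism from $S_d(N)$ to $C(h)$. This is impossible. By Corollary~3.5, $C^*$ has a coloring with some finite number $k$ of colors.

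The map $x\mapsto(x,c)$ is a homomorphism from $C$ to the digraph that the definition of $C^*$ gives over $V$. That definition is homogeneous, so every finite subdigraph of $C$ has a homomorphism to $C^*$ and is $k$-colorable. By compactness, so is $C$. \qed

\bigskip

{\sc Theorem 4.2}: {\em If the graph $G$ is semilinear in $V^d$, then either $\chi(G)$ is finite or $G$ contains the $d$-shifts.}

\bigskip

{\it Proof}. Write the edge relation as a finite union of basic sets. If each has a finite coloring, then the product of these colorings is a finite coloring of $G$. Otherwise, by Lemma~4.1, one of the basic sets receives a homomorphism from $S_d(N+1)$ for every $N$. Each tuple in $\langle N\rangle^d$ is on an arc of $S_d(N+1)$, so it is sent to a vertex of $G$. Hence every $\Sh_d(N)$ has a homomorphism to $G$, and Lemma~1.1 applies. \qed

\bigskip

For $d\ge2$, the conclusion cannot be improved to the $(d-1)$-shifts. The graph $\Sh_d(\RR)$ is semilinear in $\RR^d$, and its shortest odd cycle has length $2d+1$, whereas $\Sh_{d-1}(\omega)$ has a cycle of length $2d-1$.

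\bigskip

{\sc Corollary 4.3}: {\em There is an algorithm that, given a semilinear graph in $\RR^d$ with rational coefficients and constants, decides whether its chromatic number is finite.}

\bigskip

{\it Proof}. It is enough to treat each basic set $C$ in the edge relation. Add a coordinate $h$, require that $h=h'>0$ along arcs, and replace each constant $c$ by $ch$. The maps $x\mapsto(x,1)$ and $(x,h)\mapsto x/h$ show that the resulting digraph $C_J$ has a finite coloring iff $C$ does. By Corollary~3.5, it remains to test the subsets of $J$ for directions. Each test is a finite linear system over $\QQ$, or over $\QQ(\sigma)$ with one of two computable orderings, and Fourier--Motzkin elimination decides it. \qed

\bigskip

{\bf \S5.\@ Expansions of the real ordered group.} The work of Loveys and Peterzil \cite{lp} and of Peterzil and Starchenko \cite{ps} yields the following dichotomy.

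\bigskip

{\sc Theorem 5.1}: (\cite{lp}, \cite{ps}) {\em If $\MM$ is an o-minimal expansion of $(\RR,+,<)$, then either every set definable in $\MM$ is semilinear or $\MM$ defines a real closed field on an interval.}

\bigskip

Our two main theorems cover its two cases.

\bigskip

{\sc Theorem 5.2}: {\em Suppose that $\MM$ is an o-minimal expansion of $(\RR,+,<)$, and let $G$ range over the graphs definable in elementary extensions of $\MM$. The following are equivalent$:$

$(1)$ Every set definable in $\MM$ is semilinear.

$(2)$ Every $G$ of infinite chromatic number contains the $n$-shifts for some $n$.

$(3)$ $\MM$ has the strong Taylor property.

$(4)$ There is a cardinal $\mu$ such that every $G$ with $\chi(G)>\mu$ contains the $n$-shifts for some $n$.}

\bigskip

{\it Proof}. $(1)\Longrightarrow(2)$: Let $\MM^+$ expand $\MM$ by all real constants and all real scalar multiplications. Replacing $G$ by an elementary extension keeps its finite subgraphs and does not lower its chromatic number. So we may assume that $G$ is defined in the reduct of an elementary extension $V$ of $\MM^+$. This $V$ is an ordered vector space over $\RR$. By (1), each formula of $\MM$, with its parameters treated as variables, is equivalent in $\MM^+$, and so in $V$, to a semilinear condition. Thus $G$ is semilinear in some $V^d$, and Theorem~4.2 applies.

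$(2)\Longrightarrow(3)\Longrightarrow(4)$ is immediate.

$(4)\Longrightarrow(1)$: Suppose that (1) fails, so that $\MM$ defines a real closed field. Given an infinite $\mu$, take $R$ as in Lemma~2.2. In a sufficiently saturated elementary extension of $\MM$, the definable field $R'$ contains a copy of $R$. The definable graph $\Gamma(R')$ then contains $\Gamma(R)$, so its chromatic number exceeds $\mu$. By Theorem~2.5, it does not contain the $n$-shifts for any $n$. \qed

\bigskip

The original form of Taylor's conjecture asks only that an uncountably chromatic graph share its finite subgraphs with graphs of arbitrarily large chromatic number (see \cite{ks}). The graphs $\Gamma(R)$ satisfy it, and we have not decided whether all o-minimal graphs do.

\bigskip

{\it Question 5.3}: Does every uncountably chromatic graph definable in an o-minimal structure have elementary extensions of arbitrarily large chromatic number?

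\end{document}
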